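\documentclass[11pt,leqno]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathcal{F}^<}
\newcommand{\G}{\mathbf{G}}
\newcommand{\col}{\operatorname{col}}

\title{No dichotomy for orderings: a short proof, using only forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kun and Ne\v{s}et\v{r}il proved that every language in $NP$ is polynomially equivalent to the problem of ordering the vertices of a graph so as to avoid a fixed finite set of ordered subgraphs. Their proof ends a chain of reductions that starts with the Feder--Vardi theorem on monotone monadic SNP with inequality.

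We give a short direct proof that needs only textbook facts about Turing machines. A caterpillar carries an input word and a time bound, and the ordering supplies both a computation and the pointers needed to check it. All our forbidden graphs are forests, which settles the forest case of a problem of Kun and Ne\v{s}et\v{r}il.
\end{abstract}

\section{Introduction and main results}

By Ladner's theorem \cite{Lad}, if $P\neq NP$ then some language in $NP$ is neither tractable nor $NP$-complete. A class of problems has the \emph{full power} of $NP$ if every language in $NP$ is polynomially equivalent to one of its members. Such a class inherits Ladner's intermediate problems, so it has no dichotomy.

We write $\G^<$ for a graph $\G$ together with a linear order of its vertices. Each finite set $\F$ of such \emph{ordered graphs} defines a decision problem.

\medskip
\noindent\textbf{$\F$-free ordering problem}

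\noindent Can the vertices of the input graph be ordered so that no member of $\F$ occurs as an ordered subgraph?
\medskip

\noindent In the \emph{induced} variant only induced occurrences count.

The complexity of these problems was studied by Duffus, Ginn and R\"odl \cite{DGR} and by Hell, Mohar and Rafiey \cite{HM}, who conjectured a dichotomy for the induced variant. The first main theorem of Kun and Ne\v{s}et\v{r}il \cite{KN26} refutes the conjecture: ordering problems have full power. They also ask whether this remains true when the forbidden graphs are trees or forests. We reprove their theorem in the following stronger form.

\begin{theorem}\label{main}
Every language $L\in NP$ is polynomially equivalent to the $\F$-free ordering problem for some finite set $\F$ of ordered forests.
\end{theorem}

As observed in \cite{KN26}, closing $\F$ under the addition of edges gives an induced problem with the same yes-instances. Together with Ladner's theorem this yields the following.

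\begin{corollary}
Induced ordering problems have the full power of $NP$. If $P\ne NP$, there is no dichotomy for them, nor for ordering problems defined by forests.
\end{corollary}

The only earlier proof of full power that we know has four stages. Feder and Vardi \cite{FV} encode oblivious Turing machines in monotone monadic SNP with inequality; the details were written out by Barsukov and Madelaine \cite{BM}. This logic is translated into forbidden colored relational structures in \cite{KN08}. Then \cite{KN26} passes from structures to colored graphs, and from colored graphs to ordered graphs. We use none of these results.

The difficulty is the reduction back to $L$, which must handle every graph, including damaged encodings. In the earlier route the ordering serves only as a coloring, so the space-time diagram of the machine has to be present in the input. Our point is that \emph{an ordering can also guess pointers}: one piece of the graph points to another by placing a vertex between two vertices of the other. The input can therefore be a labeled path, and a damaged path is just a shorter path. The cost of a path that is too short is removed by a clock in the machine.

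Several ingredients are borrowed. Checking a computation by forbidden patterns goes back to \cite{FV}, and reading colors off an ordering is used in \cite{KN26}. Clockwise machines, and the way they imitate left moves, are taken from Neary and Woods \cite{NW}. Padding and clocks are standard. Quantification over linear orders and over unary functions was compared, in a logic with unrestricted first-order part, by Durand, Lautemann and Schwentick \cite{DLS}.

Our encodings are caterpillars, so some fixed $\F$ gives a problem that is $NP$-complete already on caterpillars. In contrast, Depian et al.\ \cite{DFF} give a polynomial algorithm on forests for almost every single fixed pattern. Some of our forbidden forests are disconnected, and we do not treat the case of trees, or the results of \cite{KN26} on biconnected patterns.

Section \ref{secnotation} fixes the terminology and defines an auxiliary problem on words. Section \ref{secwords} shows that this problem has full power, and Section \ref{secorder} proves Theorem \ref{main}.

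\section{Notions and Notation}\label{secnotation}

Graphs are finite, simple and nonempty, and subgraphs need not be induced. A \emph{spider} is a tree made of paths, its \emph{legs}, glued at a common end. A \emph{caterpillar} is a path with pendant leaves. Two problems are \emph{polynomially equivalent} if each has a polynomial time many-one reduction to the other. Languages are over $\{0,1\}$, and every string is taken to encode a graph. The \emph{trivial} languages $\{0,1\}^*$ and $\emptyset$ then correspond to $\F=\emptyset$ and $\F=\{K_1\}$, so from now on $L$ is nontrivial.

Fix a finite alphabet $\Gamma\supseteq\{\#,0,1\}$ and a relation $\Delta\subseteq\Gamma^3$. Let $\star$ be a further symbol. By a \emph{word} we mean a string $w=u\star^t$, where $u\in\{0,1\}^n$ and $n,t\ge 0$. A \emph{filling} of $w$ is a sequence $z_0,\dots,z_{n+t}$ in $\Gamma$ such that
\[
z_0z_1\cdots z_n=\#u
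\qquad\text{and}\qquad
(z_{j-n-1},\,z_{j-1},\,z_j)\in\Delta \quad\text{for } n<j\le n+t .
\]
The \emph{$\Delta$-filling problem} asks whether a given word has a filling.

A \emph{clockwise machine} is a nondeterministic Turing machine with one circular tape, whose head moves one square clockwise in every step. On input $u$ the tape has $|u|+1$ squares and holds $\#u$, and the head starts on $\#$. The machine halts when no transition applies.

A machine that moves both ways on this tape can be made clockwise at the cost of a factor $O(|u|+1)$ in time. To imitate a left move, mark the current square and go once around the tape, carrying every letter one square forward. On its return to the mark, the machine is carrying the letter it wanted to scan, and it continues with that letter. The contents of the tape have only been rotated.

\section{Classes with full power}

\subsection{Filling problems have full power}\label{secwords}

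\begin{lemma}\label{words}
Every nontrivial $L\in NP$ is polynomially equivalent to a $\Delta$-filling problem.
\end{lemma}

\begin{proof}
Let a polynomial $s$ bound the time and space of all computations of a nondeterministic one-tape machine accepting $L$. The padded language
\[
L'=\{v10^m : v\in L,\ m\ge s(|v|)\}
\]
is polynomially equivalent to $L$. It can be accepted in polynomial time within the squares of the input: check the padding by counting on an extra track, and then run the machine on $v$. So $L'$ is accepted by a clockwise machine $M_1$ all of whose computations on $u$ halt within $p(|u|)$ steps, for some polynomial $p$.

Let the \emph{clock} $M_0$ be a deterministic clockwise machine that counts to $p(|u|)$ and halts. Its running time $T(u)\geq p(|u|)$ is polynomially bounded, and can be computed in polynomial time by running $M_0$. Let $M$ choose in its first step whether to act as $M_0$ or as $M_1$, and let it circle forever if $M_1$ accepts. Then
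\begin{equation}\label{clock}
M \text{ can make $t$ steps on input } u \iff u\in L' \ \text{ or }\ t\le T(u).
\end{equation}

Let $Q$ be the set of states of $M$, $q_0$ its initial state and $A$ its tape alphabet. Put $\Gamma=Q\times A$, and identify each $a\in\{\#,0,1\}$ with $(q_0,a)$. Let $\Delta$ consist of all triples $\big((r,a),(q,b),(q',a')\big)$ such that $M$, reading $a$ in state $q$, may write $a'$ and enter $q'$. On an input $u$ of length $n$, the machine reads $\#u$ in its first $n+1$ steps, and afterwards it always reads the letter written $n+1$ steps earlier. Hence the fillings of $u\star^t$ are exactly the records of $t$ steps of $M$, with $z_{n+i}$ giving the state entered and the letter written in step $i$.

By \eqref{clock}, the map $u\mapsto u\star^{T(u)+1}$ reduces $L'$ to the $\Delta$-filling problem. For the converse, send $u\star^t$ to a fixed member of $L'$ if $t\le T(u)$, and to $u$ otherwise.
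\end{proof}

\subsection{Ordering problems defined by forests have full power}\label{secorder}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\Gamma=\{\gamma_1,\dots,\gamma_c\}$ and $\Delta$ from Lemma \ref{words}, and put $k=2c+3$. We construct $\F$ so that its ordering problem is polynomially equivalent to the $\Delta$-filling problem.

\medskip\noindent\textbf{Cells.}
In any graph, call a vertex a \emph{hub} if its degree is at least $5$, and a \emph{root} if its degree is at least $6$. A \emph{cell} is a path $x=(x(0),\dots,x(\ell))$ from one hub to another, of length $\ell=k$, $k+1$ or $k+2$. Its \emph{type} is $0$, $1$ or $\star$, respectively. The reverse of a cell counts as a different cell. A \emph{start cell} is a cell of type $0$ that begins at a root. We write $x\to y$, and call $y$ a \emph{successor} of $x$, if
\begin{itemize}
\item $y$ begins where $x$ ends and is not the reverse of $x$, and
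\item $y$ has type $\star$ whenever $x$ has type $\star$.
\end{itemize}

A word $w=w_1\cdots w_N$ is encoded by the following caterpillar $\G_w$. Concatenate paths $y_0,y_1,\dots,y_N$ whose lengths are those of the types $0,w_1,\dots,w_N$. Attach leaves to the ends of these paths, so that the first vertex of $y_0$ gets degree $6$ and all other ends get degree $5$. Then $y_0$ is a start cell and $y_0\to y_1\to\dots\to y_N$.

\medskip\noindent\textbf{Colors and pointers.}
The \emph{block} of a cell $x$ is the set $\{x(1),\dots,x(c)\}$, and its \emph{pointer} is the vertex $x(c+1)$. Now let the graph be ordered. The \emph{color} $\col(x)$ is $\gamma_i$ if $x(i)$ is the least vertex in the block of $x$. A cell $y$ \emph{points to} $x$ if the pointer of $y$ lies between two vertices of the block of $x$. We impose three \emph{rules} on all cells $x,x',y,y'$, not necessarily distinct.
\begin{enumerate}
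\item[(R1)] Every start cell has color $\#$ and points to itself.
\item[(R2)] If $y$ points to $x$, $y\to y'$, and $y'$ has type $a\in\{0,1\}$, then $y'$ points to $x$ and $\col(y')=a$.
\item[(R3)] If $y$ points to $x$, $y\to y'$, $x\to x'$, and $y'$ has type $\star$, then $y'$ points to $x'$ and $(\col(x),\col(y),\col(y'))\in\Delta$.
\end{enumerate}

\begin{example}
For $w=10\star\star\star$ the rules make $y_0,y_1,y_2$ point to $y_0$ and have colors $\#,1,0$. They then make $y_3,y_4,y_5$ point to $y_1,y_2,y_3$, respectively. On the way they test the colors at the positions $(0,2,3)$, $(1,3,4)$ and $(2,4,5)$, as the definition of a filling requires.
\end{example}

\noindent\textbf{The forbidden forests.}
The set $\F$ consists of all orderings of
\begin{enumerate}
\item[(1)] the path of length $j$ with two leaves attached at each end, for $1\le j<k$,
\item[(2)] the spider with three legs of length two,
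\item[(3)] the spider with two legs of length two and four legs of length one,
\item[(4)] the disjoint union of two stars $K_{1,6}$,
\end{enumerate}
together with
\begin{enumerate}
\item[(5)] all ordered forests with at most $4(k+13)$ vertices that violate a rule.
\end{enumerate}

Hubs, roots, cells, types and the relation $\to$ persist in supergraphs. Colors and pointing depend only on the order of the vertices of the cells concerned. So an ordered graph that obeys the rules contains no forest from (5). Conversely, an ordered forest that violates a rule contains one from (5). Indeed, keep the at most four cells involved, and up to five more edges at each of their ends to witness the degrees.

Call a graph \emph{clean} if it contains none of the forests (1)--(4). Each $\G_w$ is clean: its vertices of degree at least three are at mutual distance at least $k$, it is a caterpillar, and its only root has just one neighbor that is not a leaf.

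\begin{claim}\label{structure}
Let $\G$ be clean.
\begin{enumerate}
\item[(a)] The sets $\{x(1),\dots,x(c+1)\}$, where $x$ runs over the cells, are pairwise disjoint.
\item[(b)] There is at most one start cell, and each cell has at most one successor.
\item[(c)] If $y_0$ is a start cell, then the maximal sequence $y_0\to y_1\to\cdots$ ends at some $y_N$, and the types of $y_1,\dots,y_N$ form a word $w$. Moreover, $\G$ contains a copy of $\G_w$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $h$ be a hub and $v\ne h$ a vertex at distance less than $k$ from $h$. A shortest path from $h$ to $v$ is induced, so $h$ has at least four neighbors off it. If $v$ had degree at least three, it would have two neighbors off the path, and we would find a tree from (1). Thus $v$ has degree at most two.

It follows that hubs are at mutual distance at least $k$, and that the inner vertices of cells have degree two. So an inner vertex of a cell $x$ lies only on $x$ and its reverse. Since $x$ has length at least $2c+3$, this gives (a).

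By (2), at most two cells begin at any hub. By (3), at most one begins at a root. By (4), there is at most one root, as distinct hubs have disjoint closed neighborhoods. This gives (b), because one of the cells beginning at the end of $x$ is the reverse of $x$.

Regard the cells, up to reversal, as the edges of a multigraph on the hubs. Its maximum degree is at most two, and the root has degree one if $y_0$ exists. The component of the root is then a path starting at the root, and the cells $y_0,y_1,\dots$ run along it. So they are finitely many and together form a path in $\G$. Their types give a word by the definition of $\to$. The hubs of this path have no common neighbors and are incident with no chords, so they supply the leaves of $\G_w$.
\end{proof}

We call the word in (c) \emph{the word of} $\G$. The word of $\G_w$ is $w$.

\begin{claim}\label{equivalence}
Let $\G$ be clean. If $\G$ has no start cell, then it has an $\F$-free ordering. Otherwise it has one if and only if its word has a filling.
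\end{claim}

\begin{proof}
First, \emph{any} coloring of the cells and \emph{any} partial map $f$ from cells to cells can be realized by an ordering. List the blocks one after another, each beginning with the vertex that gives the desired color. For each $y$ in the domain of $f$, insert the pointer of $y$ between the first two vertices of the block of $f(y)$. Put all remaining vertices at the end. Claim \ref{structure}(a) makes this possible, and in the resulting ordering $y$ points to $x$ if and only if $f(y)=x$.

If there is no start cell, take the empty map $f$. The rules hold vacuously, so the ordering is $\F$-free. Now let $y_0\to\dots\to y_N$ be as in Claim \ref{structure}(c), with word $w=u\star^t$ and $|u|=n$.

Suppose that $z_0,\dots,z_N$ is a filling of $w$. Give $y_j$ the color $z_j$, color the other cells arbitrarily, and let
\[
f(y_j)=y_{\max(0,\,j-n)}\qquad(0\le j\le N),
\]
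with $f$ undefined elsewhere. Rule (R1) holds since $y_0$ is the only start cell. Successors are unique, so the hypotheses of (R2) and (R3) can hold only for $y=y_{j-1}$ and $y'=y_j$ with $1\le j\le N$. If $j\le n$, then $x=y_0=f(y_j)$ and $z_j$ is the type of $y_j$, so (R2) holds. If $j>n$, then $x=y_{j-n-1}$ and $x'=y_{j-n}=f(y_j)$, and $(z_{j-n-1},z_{j-1},z_j)\in\Delta$, so (R3) holds. Thus the ordering is $\F$-free.

Conversely, suppose that $\G$ has an $\F$-free ordering. Its restriction to the copy of $\G_w$ is an ordered tree with no subforest from (5), so it obeys the rules. Work in this tree and put $z_j=\col(y_j)$. By (R1) and repeated use of (R2), we have $z_0\cdots z_n=\#u$, and $y_n$ points to $y_0$. If $n<j\le N$ and $y_{j-1}$ points to $y_{j-n-1}$, then (R3) shows that $y_j$ points to $y_{j-n}$ and that $(z_{j-n-1},z_{j-1},z_j)\in\Delta$. By induction, $z_0,\dots,z_N$ is a filling of $w$.
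\end{proof}

By Claim \ref{equivalence}, the map $w\mapsto\G_w$ reduces the $\Delta$-filling problem to the $\F$-free ordering problem. For the reverse reduction, send a graph $\G$ to a fixed no-instance if it is not clean, to a fixed yes-instance if it is clean and has no start cell, and to its word otherwise. The two fixed instances exist because $L$ is nontrivial. The map is computable in polynomial time, since the cells and the forests (1)--(4) have bounded size. With Lemma \ref{words}, the theorem follows.
\end{proof}

\end{document}
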